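\documentclass[11pt]{amsart}

\usepackage{amssymb, mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\title{Hilbert heights and normality of a simple lattice polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52B20; Secondary 14M25, 13D02}
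\keywords{normal polytope, Hilbert basis, toric variety, projective normality}

\begin{document}

\begin{abstract}
	A conjecture from 2007 predicts that a simple lattice polytope is normal if its edges are at least as long as the heights of the Hilbert basis elements of its tangent cones.
	We prove that the conjecture is false, and that it remains false after any fixed dilation: there are very ample simple $d$-polytopes $P$ with all heights less than two such that $sP$ is normal if and only if $s\ge(d-1)/6$.
	More generally, up to any prescribed degree, the monoid of any rational polytope embeds in that of a simple polytope with heights less than two without acquiring new factorizations.
	The associated toric variety can be chosen Gorenstein, terminal, Fano, and smooth in any prescribed codimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A lattice polytope $P$ is \emph{normal} if, for every $n\ge1$, each lattice point of $nP$ is a sum of $n$ lattice points of $P$.
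Equivalently, the section ring of the corresponding ample line bundle on the toric variety $X_P$ is generated in degree one.
The general sufficient conditions for normality depend on the dimension $d\ge2$ of $P$.
The dilation $sP$ is normal for $s\ge d-1$ \cite{EW,BGT}.
Gubeladze proved that $P$ is normal if every edge has lattice length at least $4d(d+1)$ \cite{Gub}, and Haase--Hofmann lowered this bound to $2d(d+1)$ \cite{HH}.
Very ampleness, in contrast, is checked one vertex at a time.
This raises the question of whether the dimension in these bounds can be replaced by a local invariant of the singularities of $X_P$.
For smooth $X_P$, Oda asked whether any condition is needed at all \cite{Oda}.

In this paper, we study this question for simple polytopes.
At a vertex of a simple lattice polytope, the primitive edge vectors $u_1,\dotsc,u_d$ are linearly independent, and the \emph{height} of a vector $\sum_i\lambda_iu_i$ is $\sum_i\lambda_i$.
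Let $k(P)$ be the largest height of a Hilbert basis element of a tangent cone at a vertex of $P$.
We call it the \emph{Hilbert height} of $P$.
It is unchanged by dilation, and it equals one when $P$ is smooth.
The following conjecture was proposed at the 2007 Oberwolfach mini-workshop on Oda's question \cite[p.~2310]{MFO}; see also \cite[\S1]{Gub}.

\begin{conj}\label{conj:height}
	Let $P$ be a simple lattice polytope.
	If every edge of $P$ has lattice length at least $k(P)$, then $P$ is normal.
\end{conj}

The hypothesis implies that $P$ is very ample.
Since $k(P)\le d-1$, the conjecture also predicts a bound depending only on the dimension, and this weaker assertion is the theorem of Gubeladze quoted above.
Our first result shows that the dimension cannot be removed, even when the Hilbert height is less than two.

\begin{thm}[Theorem~\ref{thm:family}]\label{introthm:family}
	For every integer $m\ge2$, there is a very ample simple lattice polytope $P$ of dimension $d=2m-1$ with $k(P)=2-2/m$ that has the following property.
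	For integers $s\ge1$ and $n\ge2$, the section ring of $sP$ has a minimal generator of degree $n$ if and only if
	\[
		s(2n-1)\le m-2.
	\]
	In particular, $sP$ is normal if and only if $s\ge(d-1)/6$, and $sP$ is a counterexample to Conjecture~\ref{conj:height} whenever $2\le s<(d-1)/6$.
\end{thm}

Thus, among very ample simple polytopes of Hilbert height less than two, the first normal dilation can grow linearly with the dimension.
This is the largest order of growth possible for any lattice polytope.

The closest earlier work is that of Cox--Haase--Hibi--Higashitani, who found simplices $\Delta$ for which $2\Delta$ is normal and $3\Delta$ is not \cite[Example~2.3]{CHHH}.
Their purpose was to compare invariants of dilations.
We observe in Example~\ref{exa:chhh} that these simplices already contradict the literal statement of Conjecture~\ref{conj:height}, although we have not found this consequence recorded.
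That failure comes from parity: every even dilation of $\Delta$ is normal, and the section ring of $\Delta$ is generated in degrees at most two.
It leaves open whether a bound on the Hilbert height controls the first normal dilation or the degrees of generators.
Theorem~\ref{introthm:family} shows that it controls neither.
The building block of our construction is a bigraded version of the section ring of $\Delta$.
Without conditions on simplicity or height, very ample polytopes with many non-normal dilations were constructed by Laso\'n--Micha\l ek \cite{LM}.
Bruns reported that a computer search produced no very ample simple polytope that is not normal \cite{Bruns}.

Our second result shows that every pattern of factorizations that occurs for a rational polytope also occurs in Hilbert height less than two.
For a rational polytope $Q\subseteq\RR^e$, let
\[
	S(Q)\coloneqq\{(y,n)\in\ZZ^e\times\NN\mid y\in nQ\}
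\]
be its monoid, graded by $n$.

\begin{thm}[Theorem~\ref{thm:universal}]\label{introthm:universal}
	Let $Q$ be a nonempty rational polytope, and let $N$ and $c_0$ be positive integers.
	Then there are a simple lattice polytope $P$ and an injective degree-preserving homomorphism $\iota\colon S(Q)\to S(P)$ such that the following hold.
	\begin{enumerate}
		\item The polytope $P$ is very ample, and $k(P)<2$.
		\item The variety $X_P$ is a $\QQ$-factorial Gorenstein terminal Fano variety, and it is smooth in codimension $c_0$.
		\item If $x\in S(Q)$ has degree at most $N$, then every summand of $\iota(x)$ in $S(P)$ lies in $\iota(S(Q))$.
	\end{enumerate}
\end{thm}

It follows that the graded Betti numbers of the residue field over the section ring of $sP$ are at least those for $sQ$, in every degree $n$ with $sn\le N$ (Corollary~\ref{cor:betti}).
Since $s$ and $N$ are arbitrary, the edges can be made as long as we wish.

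The Hilbert heights in our examples tend to two.
We do not settle the case $k(P)=1$ of Conjecture~\ref{conj:height}, and in particular we do not answer Oda's question on smooth polytopes.
See \cite{HaaseHuang} for a recent account of that question.

The proofs use a single construction.
Over a smooth polytope, we place pairs of simplices whose sizes are proportional to linear forms $\alpha$ and $\beta$, and we couple each pair by a congruence modulo $m$.
The tangent cones do not depend on $\alpha$ and $\beta$, so one local model gives the Hilbert height and the singularities for all choices.
Globally, the congruence bounds a residue attached to each lattice point by $\min\{\alpha,\beta\}$.
This function is not linear, and its failure to be additive is the only obstruction to lifting a decomposition from the base.
When $m$ is large, we can use this obstruction to impose the inequality $\alpha\ge\beta$ on all summands of a given element, although it is not an inequality of the polytope.
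One such inequality gives Theorem~\ref{introthm:family}, and a system of inequalities defining $Q$ gives Theorem~\ref{introthm:universal}.

\subsubsection*{Organization of the paper}

Section~\ref{sec:setup} contains the definitions and the construction.
In Section~\ref{sec:local}, we compute the tangent cones and the singularities.
In Section~\ref{sec:split}, we give a criterion for decomposing lattice points and prove Theorem~\ref{introthm:family}.
In Section~\ref{sec:universal}, we prove Theorem~\ref{introthm:universal}.

\section{Setup and preliminaries}\label{sec:setup}

In this section, we recall the terminology for lattice polytopes and define the polytopes used in the rest of the paper.

\subsection{Notation and conventions}

We write $\NN$ for the set of nonnegative integers.
Toric varieties are defined over $\CC$, and we refer to \cite{CLS} for their basic properties.
For a matrix $a$, we write $\abs a$ for the sum of its entries.
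Inequalities between matrices are entrywise, and $E_{jl}$ denotes a matrix unit.

Let $S$ be the monoid of lattice points in a pointed rational cone.
An element $y\in S$ is a \emph{summand} of $z\in S$ if $z-y\in S$.
A nonzero element is \emph{irreducible} if it is not a sum of two nonzero elements.
The irreducible elements form the \emph{Hilbert basis} of $S$, which is its unique minimal generating set.

For a rational polytope $Q$ and an integer $s\ge1$, we identify $S(sQ)$ with the submonoid of $S(Q)$ consisting of the elements whose degree is divisible by $s$.
Degree $n$ in $S(sQ)$ then corresponds to degree $sn$ in $S(Q)$.
The \emph{section ring} of $Q$ is the monoid algebra of $S(Q)$, and its minimal monomial generators correspond to the irreducible elements.

\begin{defi}
	Let $P$ be a full-dimensional lattice polytope with respect to a lattice $M$.
	For a vertex $v$, the \emph{tangent monoid} at $v$ is $S_v\coloneqq M\cap\RR_{\ge0}(P-v)$.
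	\begin{itemize}
		\item $P$ is \emph{normal} if $S(P)$ is generated in degree one.
		\item $P$ is \emph{very ample} if $(P-v)\cap M$ generates $S_v$ for every vertex $v$.
		\item $P$ is \emph{smooth} if every $S_v$ is a free commutative monoid.
	\end{itemize}
\end{defi}

In \cite{Gub}, normal polytopes in this sense are called integrally closed, and normality is measured in the affine lattice generated by the lattice points of $P$.
The two notions agree for very ample polytopes, so our counterexamples are valid under either convention.

Dilation does not change the tangent monoids.
Hence, if $P$ is simple and very ample, then so is $sP$, and $k(sP)=k(P)$.
Every edge of $sP$ has lattice length at least $s$.

\subsection{Coupled simplices over a smooth polytope}

All our examples have the following form.

\begin{setting}\label{set:main}
	Let $e,t,c\ge1$ and $m\ge2$ be integers.
	Let $B\subseteq\RR^e$ be a smooth lattice polytope of dimension $e$, and let
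	\[
		\alpha_1,\beta_1,\dotsc,\alpha_t,\beta_t\colon\ZZ^{e+1}\longrightarrow\ZZ
	\]
	be linear forms that are positive on $B\times\{1\}$.

	Let $L$ be the lattice of tuples $z=(x,a_1,b_1,\dotsc,a_t,b_t)$, where $x\in\ZZ^{e+1}$ and the $a_i$ and $b_i$ are integer $m\times c$ matrices, such that for every $i$
	\begin{enumerate}
		\item\label{item:total} $\abs{a_i}=m\alpha_i(x)$ and $\abs{b_i}=m\beta_i(x)$, and
		\item\label{item:congruence} the $2m$ row sums of $a_i$ and $b_i$ are all congruent modulo $m$.
	\end{enumerate}
	We say that $z$ \emph{lies over} $x$.
	The common residue in \eqref{item:congruence} is denoted by $h_i(z)\in\{0,\dotsc,m-1\}$.
	The \emph{degree} of $x$, and of $z$, is the last coordinate of $x$.
	Let $M\subseteq L$ be the sublattice of elements of degree zero, and set
	\[
		P\coloneqq\{z\in L\otimes\RR\mid x\in B\times\{1\},\ a_i\ge0,\ b_i\ge0\ \ (1\le i\le t)\}.
	\]
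\end{setting}

We regard $P$ as a polytope in the affine hyperplane of degree one, whose lattice points form a coset of $M$.

\begin{lem}\label{lem:simple}
	In Setting~\ref{set:main}, $P$ is a full-dimensional simple lattice polytope of dimension $e+2t(mc-1)$.
	Its vertices are the points of $P$ for which $x$ is a vertex of $B\times\{1\}$ and each of the $2t$ matrices has exactly one nonzero entry.
	Moreover,
	\[
		S(P)=\{z\in L\mid x\in S(B),\ a_i\ge0,\ b_i\ge0\ \ (1\le i\le t)\}.
	\]
\end{lem}

\begin{proof}
	Divide $a_i$ by $m\alpha_i(x)>0$ and $b_i$ by $m\beta_i(x)>0$.
	This gives a homeomorphism from $P$ onto the product of $B$ with $2t$ simplices of dimension $mc-1$.
	It preserves the set of defining inequalities that are tight at each point.
	Thus $P$ has the face lattice of this product, which gives the simplicity, the dimension, and the description of the vertices.
	The dimension equals the rank of $M$.

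	At a vertex, all entries of the matrices are multiples of $m$, so the vertex belongs to $L$.
	Finally, the cone over $P$ is defined by the homogenized inequalities, which gives the formula for $S(P)$.
\end{proof}

We will decompose matrices into two kinds of pieces.
A matrix over $\NN$ is a \emph{transversal} if all its row sums are $1$.
It is a \emph{row element} if one row sum is $m$ and the others are zero.

\begin{lem}\label{lem:pieces}
	Let $g$ be a matrix over $\NN$ whose row sums are all congruent to $h$ modulo $m$, where $0\le h<m$.
	Then every row sum is at least $h$, and $g$ is a sum of $h$ transversals and some row elements.
\end{lem}

\begin{proof}
	A nonnegative integer congruent to $h$ is at least $h$.
	We can therefore remove one unit from every row $h$ times in succession.
	The remaining row sums are multiples of $m$, and we split each row into groups of $m$ units.
\end{proof}

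\section{Local models}\label{sec:local}

In this section, we show that the tangent monoids of $P$ are independent of the forms $\alpha_i$ and $\beta_i$.
We then read off the Hilbert height of $P$ and the singularities of $X_P$.

Let $T$ be the monoid of $(2m-2)\times c$ matrices over $\NN$ whose row sums are all congruent modulo $m$.

\begin{prop}\label{prop:local}
	In Setting~\ref{set:main}, the following hold.
	\begin{enumerate}
		\item\label{item:model} The tangent monoid at every vertex of $P$ is isomorphic to
		\[
			\NN^e\times\NN^{2t(c-1)}\times T^t.
		\]
		\item\label{item:height} The Hilbert height is $k(P)=2-2/m$.
		\item\label{item:va} The polytope $P$ is very ample.
	\end{enumerate}
\end{prop}

\begin{proof}
	Let $v$ be a vertex of $P$, lying over $x_0$.
	In each matrix, call the position of the nonzero entry of $v$ the \emph{pivot}, and call its row the \emph{pivot row}.

	We use $x\in\ZZ^e\times\{0\}$ and the non-pivot entries as coordinates on $M$.
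	The pivot entries are recovered from condition~\eqref{item:total} of Setting~\ref{set:main}, and they are integers.
	Suppose that the $2m-2$ non-pivot rows of $a_i$ and $b_i$ have sums congruent to $h$.
	Then the sum of the pivot row of $a_i$ is congruent to
	\[
		m\alpha_i(x)-(m-1)h\equiv h\pmod m,
	\]
	and the same holds for $b_i$.
	Thus the only conditions on our coordinates are the congruences among the non-pivot rows.

	The tangent cone at $v$ is given by requiring that $x$ lie in the tangent cone of $B\times\{1\}$ at $x_0$ and that the non-pivot entries be nonnegative.
	Since $B$ is smooth, the coordinate $x$ contributes $\NN^e$.
	The non-pivot entries in the pivot rows contribute $\NN^{2t(c-1)}$, and the non-pivot rows contribute one copy of $T$ for each $i$.
	This proves \eqref{item:model}.

	By Lemma~\ref{lem:pieces}, the monoid $T$ is generated by transversals and row elements.
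	A transversal is irreducible, since a summand has congruent row sums in $\{0,1\}$ and $m\ge2$.
	As there are at least two rows, a multiple $\lambda E_{jl}$ belongs to $T$ exactly when $\lambda\in m\NN$.
	The primitive edge vectors of $T$ are therefore the matrices $mE_{jl}$, and the height of $g\in T$ is $\abs g/m$.
	This equals $1$ for a row element and $2-2/m\ge1$ for a transversal.
	The Hilbert basis of a product is the union of the Hilbert bases of the factors, so \eqref{item:height} follows.

	For \eqref{item:va}, let $u$ be a Hilbert basis element at $v$.
	We must show that $v+u\in P$.
	If $u$ comes from $\NN^e$, then $v+u$ lies over a lattice point on an edge of $B\times\{1\}$.
	Its non-pivot entries vanish and its pivot entries are positive, so $v+u\in P$.
	Otherwise, $v+u$ lies over $x_0$, and in each matrix its non-pivot entries are nonnegative with sum $0$, $1$, $m-1$, or $m$.
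	Since $\alpha_i(x_0)\ge1$ and $\beta_i(x_0)\ge1$, the pivot entries are nonnegative as well.
\end{proof}

\begin{prop}\label{prop:sing}
	In Setting~\ref{set:main}, the following hold.
	\begin{enumerate}
		\item\label{item:sing} The variety $X_P$ is $\QQ$-factorial, Gorenstein, and smooth in codimension $2c-1$.
		It is terminal if $c\ge2$.
		\item\label{item:fano} Assume that $B$ is a product of intervals, and that
		\[
			c+\alpha_i(y,0)>0,\qquad c+\beta_i(y,0)>0
		\]
		for all $y\in[-1,1]^e$ and all $i$.
		Then $X_P$ is Fano.
	\end{enumerate}
\end{prop}

\begin{proof}
	Let
	\[
		G\coloneqq\{(\zeta_1,\dotsc,\zeta_{2m-2})\in(\CC^*)^{2m-2}\mid \zeta_j^m=1,\ \zeta_1\dotsm\zeta_{2m-2}=1\}
	\]
	act on the space of complex $(2m-2)\times c$ matrices by multiplying the $j$-th row by $\zeta_j$.
	A monomial is invariant exactly when its exponent matrix belongs to $T$.
	By Proposition~\ref{prop:local}, the variety $X_P$ is covered by charts isomorphic to
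	\[
		\CC^{e+2t(c-1)}\times\bigl(\CC^{(2m-2)c}/G\bigr)^t.
	\]
	These are quotients of a vector space by a finite group of determinant one, so they are $\QQ$-factorial and Gorenstein.

	Write a nontrivial element of $G$ as $\zeta_j=\exp(2\pi\sqrt{-1}\,r_j/m)$ with $0\le r_j<m$.
	Then $\sum_jr_j$ is a positive multiple of $m$.
	Hence at least two of the $r_j$ are nonzero, and the fixed subspace has codimension at least $2c$.
	Moreover, the age $c\sum_jr_j/m$ is at least $c$.
	The same bounds hold for every nontrivial element of $G^t$.
	By the Reid--Tai criterion \cite[\S4]{Reid}, a finite linear quotient without reflections is terminal if every nontrivial element has age greater than one.
	This proves \eqref{item:sing}.

	For \eqref{item:fano}, note that the inner facet normals of $P$ are the first $e$ coordinates of $x$, their negatives, and the matrix entries.
	Each of these takes the value $1$ on $M$, by the coordinates used in the proof of Proposition~\ref{prop:local}, so each is primitive.
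	The polytope of $-K_{X_P}$ is therefore
	\[
		P_{-K}=\{z\in M\otimes\RR\mid x\in[-1,1]^e\times\{0\},\ \text{every matrix entry is at least }-1\}.
	\]
	Let $P'$ be the polytope of Setting~\ref{set:main} associated with the base $[-1,1]^e$ and the forms
	\[
		\alpha_i'(y,n)\coloneqq\alpha_i(y,0)+cn,\qquad
		\beta_i'(y,n)\coloneqq\beta_i(y,0)+cn.
	\]
	These forms are positive on $[-1,1]^e\times\{1\}$ by assumption.
	The polytopes $P$ and $P'$ have the same lattice $M$ and, by Lemma~\ref{lem:simple}, the same normal fan.
	The point over $(0,1)$ whose matrix entries all equal $1$ is a lattice point of $P'$, and translation by this point maps $P_{-K}$ onto $P'$.
	Thus $-K_{X_P}$ is ample.
\end{proof}

\begin{rem}
	If $c=1$, then
	\[
		\CC[T]\cong\CC[y_1,\dotsc,y_{2m-2},w]/(w^m-y_1\dotsm y_{2m-2}).
	\]
	In this case $X_P$ is a local complete intersection, and it has only hypersurface singularities when $t=1$.
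\end{rem}

\section{Decompositions of lattice points}\label{sec:split}

In this section, we determine which decompositions in $S(B)$ lift to $S(P)$.
We then prove Theorem~\ref{introthm:family}.

\subsection{A lifting criterion}

For $x\in S(B)$, set
\[
	\mu_i(x)\coloneqq\min\{\alpha_i(x),\beta_i(x)\}.
\]
We view the pair $(a_i,b_i)$ as a single matrix with $2m$ rows.
Its row elements are of \emph{type $a$} or of \emph{type $b$}, according to the position of the nonzero row.

\begin{prop}\label{prop:lift}
	In Setting~\ref{set:main}, let $x\in S(B)$.
	\begin{enumerate}
		\item\label{item:exist}
		Given $h_1,\dotsc,h_t\in\{0,\dotsc,m-1\}$, there is an element of $S(P)$ over $x$ with these residues if and only if $h_i\le\mu_i(x)$ for every $i$.
		\item\label{item:lift}
		Let $z\in S(P)$ lie over $x$, and let $x=x'+x''$ with $x',x''\in S(B)$.
		Then $z$ is a sum of elements of $S(P)$ lying over $x'$ and $x''$ if and only if
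		\[
			h_i(z)\le\mu_i(x')+\mu_i(x'')\qquad(1\le i\le t).
		\]
	\end{enumerate}
\end{prop}

\begin{proof}
	The conditions for different indices are independent, so we fix $i$ and omit it from the notation.

	A transversal contributes $m$ to both $\abs a$ and $\abs b$, while a row element contributes $m$ to just one of them.
	By Lemma~\ref{lem:pieces}, the pairs $(a,b)$ over $x$ with residue $h$ are exactly the sums of
	\begin{itemize}
		\item $h$ transversals,
		\item $\alpha(x)-h$ row elements of type $a$, and
		\item $\beta(x)-h$ row elements of type $b$.
	\end{itemize}
	This proves \eqref{item:exist}.

	For \eqref{item:lift}, suppose first that $z=z'+z''$ with $z'$ over $x'$ and $z''$ over $x''$.
	Then $h(z)$ is the least nonnegative residue of $h(z')+h(z'')$, so \eqref{item:exist} gives
	\[
		h(z)\le h(z')+h(z'')\le\mu(x')+\mu(x'').
	\]
	Conversely, suppose that $h(z)=h'+h''$ with integers $0\le h'\le\mu(x')$ and $0\le h''\le\mu(x'')$.
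	Decompose $(a,b)$ as above.
	Assign $h'$ transversals, $\alpha(x')-h'$ row elements of type $a$, and $\beta(x')-h'$ row elements of type $b$ to $z'$.
	By linearity of $\alpha$ and $\beta$, the numbers of remaining pieces are $h''$, $\alpha(x'')-h''$, and $\beta(x'')-h''$.
	These numbers are nonnegative, and the remaining pieces define $z''$.
\end{proof}

\subsection{Counterexamples to the conjecture}

It suffices to use one pair of simplices over a segment.

\begin{thm}\label{thm:family}
	In Setting~\ref{set:main}, let $B=[0,1]$ and $t=1$.
	Write $x=(q,p)$, where $p$ is the degree, and set
	\[
		\alpha_1(q,p)\coloneqq p+mq,\qquad\beta_1(q,p)\coloneqq2p.
	\]
	Then $P$ is a very ample simple lattice polytope of dimension $2mc-1$ with $k(P)=2-2/m$.
	For $s\ge1$ and $n\ge2$, the monoid $S(sP)$ has an irreducible element of degree $n$ if and only if
	\[
		s(2n-1)\le m-2.
	\]
	In particular, $sP$ is normal if and only if $3s\ge m-1$.
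\end{thm}

\begin{proof}
	The first assertion follows from Lemma~\ref{lem:simple} and Proposition~\ref{prop:local}.
	We have $S(B)=\{(q,p)\in\ZZ^2\mid0\le q\le p\}$, and the function $\mu\coloneqq\mu_1$ satisfies
	\begin{equation}\label{eq:mu}
		\mu(0,p)=p,\qquad
		\min\{m,2p\}\le\mu(q,p)\le2p\quad(q\ge1).
	\end{equation}

	Assume first that $s(2n-1)\le m-2$, and set $h\coloneqq s(2n-1)+1$.
	Then $h\le m-1$ and $h\le2sn$.
	By \eqref{eq:mu} and Proposition~\ref{prop:lift}, there is an element $z\in S(P)$ over $(1,sn)$ with residue $h$.
	In a decomposition of $z$ into two nonzero elements of $S(sP)$, the summands would lie over $(0,sj)$ and $(1,s(n-j))$ for some $1\le j\le n-1$.
	But
	\[
		\mu(0,sj)+\mu(1,s(n-j))\le sj+2s(n-j)\le s(2n-1)<h.
	\]
	Hence Proposition~\ref{prop:lift} shows that $z$ is irreducible in $S(sP)$.

	Now assume that $s(2n-1)\ge m-1$.
	Let $z\in S(P)$ lie over $(q,sn)$, and let $h$ be its residue.
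	Thus $h\le m-1$ and $h\le\mu(q,sn)\le2sn$.
	By Proposition~\ref{prop:lift}, it suffices to write $(q,sn)=x'+x''$ in $S(B)$, with $x'$ of degree $s$, so that $\mu(x')+\mu(x'')\ge h$.
	\begin{itemize}
		\item If $q=0$, take $x'=(0,s)$.
		Then $\mu(x')+\mu(x'')=sn=\mu(0,sn)\ge h$.
		\item If $q=1$, take $x'=(0,s)$.
		Then
		\[
			\mu(x')+\mu(x'')\ge s+\min\{m,2s(n-1)\}\ge m-1\ge h.
		\]
		\item If $q\ge2$, write $q=q'+q''$ with $1\le q'\le s$ and $1\le q''\le s(n-1)$, and take $x'=(q',s)$.
		Then
		\[
			\mu(x')+\mu(x'')\ge\min\{m,2s\}+\min\{m,2s(n-1)\}\ge\min\{m,2sn\}\ge h.
		\]
	\end{itemize}
	Thus no element of degree $n$ is irreducible in $S(sP)$.

	Finally, the inequality $s(2n-1)\le m-2$ holds for some $n\ge2$ exactly when it holds for $n=2$.
	This gives the criterion for normality.
\end{proof}

Taking $c=1$ proves Theorem~\ref{introthm:family}.
Taking $c\ge2$ gives counterexamples that are terminal and smooth in codimension $2c-1$, by Proposition~\ref{prop:sing}.

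\begin{exa}
	Let $m=8$ and $c=1$ in Theorem~\ref{thm:family}.
	The simple polytope $2P$ has dimension $15$ and Hilbert height $7/4$, and all its edges have length at least $2$.
	Consider the lattice point $z$ of $4P$ given by
	\[
		x=(1,4),\qquad a=(47,7,\dotsc,7),\qquad b=(15,7,\dotsc,7).
	\]
	Its residue is $7$.
	If $z$ were a sum of two lattice points of $2P$, they would lie over $(0,2)$ and $(1,2)$.
	The first would have $\abs a=16$ and hence residue at most $2$.
	The second would have $\abs b=32$ and hence residue at most $4$.
	Their sum cannot have residue $7$, so $2P$ is not normal.
\end{exa}

For comparison, we compute the Hilbert height of the simplices mentioned in the introduction.

\begin{exa}\label{exa:chhh}
	For $m\ge4$ and $d=2m-1$, let $\Delta\subseteq\RR^d$ be the simplex with vertices $v_0,\dotsc,v_d$ given by the origin, the first $d-1$ unit vectors, and $(m-1,\dotsc,m-1,m)$.
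	By \cite[Example~2.3]{CHHH}, the monoid $S(\Delta)$ is generated by the vertices and one element of degree two.
	The dilation $2\Delta$ is normal, whereas $s\Delta$ is not normal for odd $s\le m-1$.

	The simplex has normalized volume $m$, and $\sum_jv_j=(m,\dotsc,m)$.
	Hence, at each vertex $v_i$, the lattice is generated by the edge vectors $v_j-v_i$ and the vector $\frac1m\sum_j(v_j-v_i)$.
	These vectors form the Hilbert basis, so $k(\Delta)=2-1/m$.
	Thus $3\Delta$ also violates Conjecture~\ref{conj:height}.
\end{exa}

\section{Realization of arbitrary factorizations}\label{sec:universal}

In this section, we prove Theorem~\ref{introthm:universal} by using one pair of simplices for each inequality defining $Q$.
We then compare Betti numbers.

\begin{thm}\label{thm:universal}
	Let $Q\subseteq\RR^e$ be a nonempty rational polytope, where $e\ge1$, and let $N,c_0\ge1$.
	Then there are a polytope $P$ as in Setting~\ref{set:main} and an injective degree-preserving homomorphism $\iota\colon S(Q)\to S(P)$ such that the following hold.
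	\begin{enumerate}
		\item\label{item:u1} The polytope $P$ is simple and very ample, and $k(P)<2$.
		\item\label{item:u2} The variety $X_P$ is a $\QQ$-factorial Gorenstein terminal Fano variety, and it is smooth in codimension $c_0$.
		\item\label{item:u3} If $x\in S(Q)$ has degree at most $N$, then every summand of $\iota(x)$ in $S(P)$ lies in $\iota(S(Q))$.
	\end{enumerate}
\end{thm}

\begin{proof}
	Choose integral linear forms $\sigma_1,\dotsc,\sigma_t$ on $\ZZ^{e+1}$ such that
	\[
		Q=\{y\in\RR^e\mid\sigma_i(y,1)\ge0\ \ (1\le i\le t)\},
	\]
	and choose a lattice cube $B=[-r,r]^e$ containing $Q$, with $r\ge1$.
	Then
	\begin{equation}\label{eq:SQ}
		S(Q)=\{x\in S(B)\mid\sigma_i(x)\ge0\ \ (1\le i\le t)\}.
	\end{equation}
	Choose an integer $K\ge1$ such that every $K+\sigma_i$ is positive on $B\times\{1\}$, and set
	\[
		\alpha_i(x)\coloneqq K\deg x+\sigma_i(x),\qquad
		\beta_i(x)\coloneqq K\deg x,\qquad
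		m\coloneqq KN+1.
	\]
	Finally, choose $c\ge\max\{2,c_0\}$ large enough for Proposition~\ref{prop:sing}~\eqref{item:fano} to apply.
	Let $P$ be the resulting polytope.
	Assertions \eqref{item:u1} and \eqref{item:u2} follow from Lemma~\ref{lem:simple} and Propositions~\ref{prop:local} and~\ref{prop:sing}.

	Let $W$ be the $m\times c$ matrix with ones in the first column and zeros elsewhere.
	For $x\in\ZZ^{e+1}$, let $\iota(x)$ be the tuple over $x$ with
	\[
		a_i=(K\deg x)W+m\sigma_i(x)E_{11},\qquad
		b_i=(K\deg x)W.
	\]
	These matrices have totals $m\alpha_i(x)$ and $m\beta_i(x)$, and all their row sums are congruent to $K\deg x$.
	Thus $\iota\colon\ZZ^{e+1}\to L$ is an injective linear map preserving the degree.
	By \eqref{eq:SQ} and Lemma~\ref{lem:simple}, it maps $S(Q)$ into $S(P)$.

	It remains to prove \eqref{item:u3}.
	Let $x\in S(Q)$ have degree at most $N$, and let
	\[
		z'=(x',a_1',b_1',\dotsc,a_t',b_t')
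	\]
	be a summand of $\iota(x)$.
	Fix $i$, and set $h\coloneqq h_i(z')$.
	Since $0\le a_i'\le a_i$ and $0\le b_i'\le b_i$, both $a_i'$ and $b_i'$ are supported in the first column.
	Apart from the $(1,1)$-entry of $a_i'$, all entries in these columns lie between $0$ and $KN=m-1$.
	They are congruent to $h$, so they equal $h$.
	Hence $b_i'=hW$, and the equality $\abs{b_i'}=m\beta_i(x')$ gives $h=K\deg x'$.

	The remaining entry of $a_i'$ is now determined by the total $\abs{a_i'}$.
	It equals
	\[
		m\alpha_i(x')-(m-1)h=h+m\sigma_i(x').
	\]
	This entry is nonnegative and $h<m$, so the integer $\sigma_i(x')$ is nonnegative.
	Since $i$ was arbitrary, \eqref{eq:SQ} gives $x'\in S(Q)$, and the formulas above give $z'=\iota(x')$.
\end{proof}

For a field $\FF$ and a rational polytope $Q$, set
\[
	b_{j,n}^\FF(Q)\coloneqq\dim_\FF\Tor_j^{\FF[S(Q)]}(\FF,\FF)_n.
\]
In particular, $b_{1,n}^\FF(Q)$ is the number of irreducible elements of degree $n$ in $S(Q)$.

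\begin{cor}\label{cor:betti}
	In Theorem~\ref{thm:universal}, let $s,n\ge1$ satisfy $sn\le N$.
	Then
	\[
		b_{j,n}^\FF(sP)\ge b_{j,n}^\FF(sQ)
	\]
	for every $j\ge1$ and every field $\FF$.
\end{cor}

\begin{proof}
	Let $S$ be either $S(sQ)$ or $S(sP)$.
	The normalized bar complex computing $\Tor^{\FF[S]}(\FF,\FF)$ is graded by $S$.
	In multidegree $z\ne0$, its $j$-th term has a basis consisting of the ordered $j$-tuples of nonzero elements of $S$ with sum $z$.
	The differential is the alternating sum of the maps that add two adjacent entries.

	Let $x\in S(sQ)$ have degree $n$.
	By Theorem~\ref{thm:universal}~\eqref{item:u3}, and since $\iota$ is injective and preserves degrees, $\iota$ identifies the tuples with sum $x$ in $S(sQ)$ with the tuples with sum $\iota(x)$ in $S(sP)$.
	This identification commutes with the differentials, so
	\[
		\Tor_j^{\FF[S(sQ)]}(\FF,\FF)_x\cong\Tor_j^{\FF[S(sP)]}(\FF,\FF)_{\iota(x)}.
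	\]
	Summing over all $x$ of degree $n$ gives the inequality.
\end{proof}

\end{document}
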